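\documentclass[12pt,leqno]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\dy}{{\rm D}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\De}{\Delta}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\case}[1]{\bigskip\noindent\underline{#1}\par\nobreak\smallskip}

\begin{document}

\begin{center}
{\Large\sc Affine Vogan Diagrams and Cayley Transforms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf Abstract:}
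We give a short proof of Chuah's theorem on the involutions represented by affine Vogan diagrams. When the diagram involution lies in the Weyl group, one Cayley transform constructs the involution and gives a formula for its conjugacy class. Two diagrams remain, and both are realized by permutation matrices.

\section{Introduction}

Let $L$ be a complex simple Lie algebra of rank $n$, with Dynkin diagram $\dy$ and extended diagram $\dy^1$. We number the vertices $\al_0,\dots,\al_n$ as in \cite{bo}, so that $\al_0$ is the lowest root and $\sum_0^n m_k\al_k=0$, with $m_0=1$. An affine Vogan diagram $(c,d)$ consists of an involution $d$ of $\dy^1$ and a circling $c$ of some of its fixed vertices. It records how an involution of $L$ acts on the root spaces of the vertices (Definition \ref{def}).

Any vertex with $m_k=1$ can serve as the lowest root. So, as in \cite{chuah}, we say that $(c,d)$ is {\it not an extension} of a Vogan diagram if $d$ fixes no such vertex. Conjugate involutions of $L$ are identified, and diagrams of the same involution are called {\it equivalent}. Our purpose is to reprove the following result.

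\begin{theorem}\label{main}
{\rm (Chuah \cite[Thm.1.1]{chuah})}

\noindent{\rm (a)} Let a Vogan diagram on $\dy$ represent $\si$. Of its two extensions to $\dy^1$ with $\al_0$ fixed, one represents $\si$ and the other represents no involution.

\noindent{\rm (b)} If an affine Vogan diagram on $\dy^1$ is not an extension, then it represents a unique involution $\si$, and it is equivalent to a diagram in Table 1. The last two columns give the Kac diagram of $\si$ and the invariant subalgebra $L^\si$.
\end{theorem}

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|c|}\hline
 & $L$ & $d$ & circled & black & $L^\si$\\ \hline
(a) & $A_n$, $n$ odd & half turn & none & $0,\frac{n+1}2$ & $A_{(n-1)/2}^2+\bc$\\
(b) & $A_n$, $n\ge3$ odd & $k\lr n-k$ & none & long, in $\dy^2$ & $\so(n+1,\bc)$\\ \hline
(c) & $B_n$ & $0\lr1$ & $n$ & $0,1$ & $B_{n-1}+\bc$\\
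(d) & & & $q\in[2,n-1]$ & $n-q+1$ & $D_{n-q+1}+B_{q-1}$\\
(e) & & & none & $n$ & $D_n$\\ \hline
(f) & $C_n$, $n$ odd & $k\lr n-k$ & none & $0,n$ & $A_{n-1}+\bc$\\
(g) & $C_n$, $n$ even & & $n/2$ & $0,n$ & $A_{n-1}+\bc$\\
(h) & $C_n$, $n$ even & & none & $n/2$ & $C_{n/2}^2$\\ \hline
(i) & $D_n$, $n$ odd & $k\lr n-k$ & none & middle, in $\dy^2$ & $\so(n,\bc)^2$\\
(j) & $D_n$, $n$ even & & $n/2$ & $n/2$ & $D_{n/2}^2$\\
(k) & $D_n$, $n$ even & & none & $0,n$ & $A_{n-1}+\bc$\\ \hline
(l) & $D_n$ & $0\lr1$, & none & $0,1$ & $D_{n-1}+\bc$\\
(m) & & $n-1\lr n$ & $q\in[2,n-2]$ & $q$ & $D_q+D_{n-q}$\\ \hline
(n) & $E_7$ & $0\lr7$, $1\lr6$, & none & $0,7$ & $E_6+\bc$\\
(o),(p) & & $3\lr5$ & $2$, $4$, or both & $2$ & $A_7$\\ \hline
\end{tabular}
\caption{Affine Vogan diagrams, and the black vertices of their Kac diagrams. Vertices are given by their indices. The Kac diagram is on $\dy^1$, except in (b) and (i), where it is on the twisted diagram $\dy^2$.}
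\end{table}

Table 1 is Figure 1 of \cite{chuah}, compiled from the descriptions in Sections 3 and 4 there and with the same letters. We treat every circling, so nothing depends on the choice of representatives.

All rows other than (b) and (i) come from one formula. Let $H$ be a Cartan subalgebra with Weyl group $W$, and let $\om_1,\dots,\om_n\in H$ be the basis dual to $\al_1,\dots,\al_n$. Put
\[ t(x)=\exp(\pi\sqrt{-1}\,\ad x),\qquad x\in H. \]
If there is only one root length, all roots are called long.

\begin{theorem}\label{formula}
Suppose that $(c,d)$ is not an extension, that $d\in W$, and that $d\al_0=\al_j$. Let $S$ index the fixed vertices which are long and circled, or short and uncircled. Then $(c,d)$ represents the involution $t(y)$, where
\begin{equation}\label{y}
y=\om_j+\sum_{k\in S}\Bigl(\om_k-\frac{m_k}2\,\om_j\Bigr).
\end{equation}
\end{theorem}

This converts $(c,d)$ to an ordinary Vogan diagram with trivial diagram involution: circle $S$, and circle $\al_j$ exactly when $4$ divides $\sum_S m_k$.

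The proof in \cite{chuah} takes existence from the parity criterion of Chuah and Huang \cite{huang}, and reduces the circlings by the classification of equivalent diagrams \cite{hu}. It then computes $\dim L^\si$ for most rows and compares it with Cartan's characters of real forms. Further non-embedding arguments are needed for $D_n$, where the dimension can be ambiguous, and for $E_7$. We use none of these steps. Apart from elementary structure theory, we need only Kac's theorem, and it serves only to name the involutions that we find.

Our tools are classical. The factorization of a Weyl group involution into orthogonal reflections is in \cite{carter}; see \cite{lu} for its use in lifting involutions. Cayley transforms, and the sign attached to orthogonal roots whose sum is a root, are treated in \cite[VI-7]{kn} and \cite[\S5.4]{mmn}. The identity $2h=\sum\be^\vee$ below is familiar from Hermitian symmetric spaces of tube type \cite{kw}. Lemma \ref{unique} adapts the usual uniqueness argument for Vogan diagrams \cite[VI-8]{kn}. Carberry and Turner \cite{ct} showed earlier, by going through the diagrams, that each involution of $\dy^1$ is induced by some involution of $L$. What we add is the observation that a single Cayley transform handles all circlings of $d$ together, giving both existence and (\ref{y}).

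Section 2 proves uniqueness and Theorem \ref{main}(a), and lists the possible $d$. Section 3 proves Theorem \ref{formula}. Section 4 reads off Table 1 and finishes the proof of Theorem \ref{main}.

\section{Affine Vogan Diagrams}

In this section we fix the definitions and show that a diagram determines its involution. Write $L=H+\sum_\De L_\al$, $\Pi=\{\al_1,\dots,\al_n\}$ and $\Pi^1=\Pi\cup\{\al_0\}$. A symmetry of $\dy^1$ preserves the $m_k$ and extends linearly to an automorphism of $\De$. We let it act on $H$ by duality. An involution is any automorphism whose square is $1$.

\begin{definition}\label{def}
{\rm A {\it Vogan diagram} (resp.\ {\it affine Vogan diagram}) is a pair $(c,d)$, where $d$ is an involution of $\dy$ (resp.\ $\dy^1$) and $c$ is a set of $d$-fixed vertices, called circled. It {\it represents} an involution $\si$ of $L$ if, for some $\si$-stable Cartan subalgebra and some simple system, we have $\si L_\al=L_{d\al}$ for all vertices $\al$, and $\si$ acts on the root space of a fixed vertex by $-1$ if it is circled and by $1$ if not.}
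\end{definition}

By the conjugacy and isomorphism theorems, all choices of Cartan subalgebra and labelled vertices are related by automorphisms of $L$. So after conjugating $\si$ we may always use our fixed $H$ and $\Pi$. For the same reason, diagrams that differ by a symmetry of $\dy^1$ represent the same involutions.

\begin{lemma}\label{unique}
If a Vogan diagram or an affine Vogan diagram represents both $\si$ and $\si'$ with respect to $H$ and $\Pi$, then $\si$ and $\si'$ are conjugate under $\exp(\ad H)$.
\end{lemma}

\begin{proof}
Both involutions act on $H$ as $d$, so $\si^{-1}\si'$ acts on each $L_\al$ by a scalar $\chi_\al$. We have $\chi_\al=1$ at the fixed vertices, and $\si^2=\si'^2=1$ gives $\chi_\al\chi_{d\al}=1$. So we can choose logarithms $z_\al$ of $\chi_\al$ at the vertices with $z_{d\al}=-z_\al$. In the affine case they automatically satisfy $\sum m_kz_{\al_k}=0$. Hence in both cases some $x\in H$ has $\al(x)=z_\al$ at every vertex, and then $\si x=-x$. It follows that
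\[ \si'=\si\exp(\ad x)=\exp(-\tfrac12\ad x)\,\si\exp(\tfrac12\ad x).\qedhere \]
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(a):}
Since $\si$ permutes $\Pi$, it fixes the lowest root and acts on $L_{\al_0}$ by a sign. The extension that records this sign represents $\si$. If the other extension represented $\si'$, Lemma \ref{unique} applied on $\dy$ would make $\si'$ conjugate to $\si$ under $\exp(\ad H)$. Such a conjugation cannot change the sign on $L_{\al_0}$, a contradiction. \qed

\begin{proposition}\label{list}
Up to symmetry, the involutions $d$ of $\dy^1$ that fix no vertex with $m_k=1$ are those in Table 1. Their fixed vertices have even $m_k$. They lie in $W$, except in rows {\rm (b)} and {\rm (i)}.
\end{proposition}

\begin{proof}
We inspect the diagrams, using the coordinates $e_i$ of \cite{bo}. In types $G_2,F_4,E_6,E_8$ the number of vertices with $m_k=1$ is odd, so one of them is fixed.

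For $A_n$, the diagram is a polygon with all $m_k=1$. So $n$ is odd, and $d$ is the half turn or a reflection through midpoints of edges. The half turn permutes the $e_i$, so it lies in $W$. For $n\ge3$ the reflections are conjugate to $k\lr n-k$. This is the negative of a permutation of the $e_i$, so it is not in $W$.

For $B_n$ $(n\ge3)$, $C_n$ $(n\ge2)$ and $E_7$ there is just one nontrivial symmetry, and every automorphism of $\De$ lies in $W$. It is $e_1\mapsto-e_1$ for $B_n$, and $e_i\mapsto-e_{n+1-i}$ for $C_n$.

For $D_n$ $(n\ge4)$, $d$ is determined by a pairing of the four end vertices. One pairing changes the signs of $e_1$ and $e_n$, and lies in $W$. The other two are conjugate to $e_i\mapsto-e_{n+1-i}$, which lies in $W$ exactly when $n$ is even.

In the classical types every $m_k$ is $1$ or $2$. In $E_7$ the fixed vertices have $m_2=2$ and $m_4=4$.
\end{proof}

\section{Cayley Transforms}

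In this section we prove Theorem \ref{formula}. Let $d\in W$ be as in Proposition \ref{list}, with $d\al_0=\al_j$, and put $h=\om_j$. Let $s_\be$ and $\be^\vee\in H$ denote the reflection and the coroot of a root $\be$.

\begin{lemma}\label{roots}
There is a set $R$ of mutually orthogonal roots, no sum or difference of two of which is a root, such that
\[ d=\prod_{\be\in R}s_\be,\qquad 2h=\sum_{\be\in R}\be^\vee . \]
\end{lemma}

\begin{proof}
Since $m_j=1$, every root takes the value $0$ or $\pm1$ on $h$. Also $\al_j(h)=1$, $\al_0(h)=-1$, and the other vertices vanish on $h$; thus $dh=-h$. A root that vanishes on $h$ is a combination of $\Pi\setminus\{\al_j\}$ with coefficients of one sign. As $d$ permutes this set, it cannot negate such a root. So
\begin{equation}\label{real}
\be\in\De,\quad d\be=-\be\quad\Longrightarrow\quad\be(h)=\pm1 .
\end{equation}

Let $R$ be a maximal set of mutually orthogonal roots negated by $d$, with signs chosen so that $\be(h)=1$. By (\ref{real}), no sum or difference of two of them is a root. By maximality, the $(-1)$-eigenspace of the involution $w=d\prod_Rs_\be$ contains no root. Hence no root is orthogonal to the fixed space of $w$. So $w\in W$ fixes a regular vector, and $w=1$.

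The $\be^\vee$ therefore form an orthogonal basis of the $(-1)$-eigenspace of $d$ in $H$. This space contains $h$, and $\be(h)=1$ gives $2h=\sum_R\be^\vee$.
\end{proof}

Let $P^d$ be the set of $x\in H$ such that $dx=x$ and all roots take integer values on $x$.

\begin{proposition}\label{cayley}
Let $x\in P^d$. Circle the long fixed vertices $\al$ with $\al(x)$ odd, and the short fixed vertices $\al$ with $\al(x)$ even. The resulting diagram $(c,d)$ represents the involution $t(h+x)$.
\end{proposition}

\begin{proof}
For $\be\in R$, choose a standard triple $X_\be,\be^\vee,X_{-\be}$, spanning $\fs_\be\cong\mathfrak{sl}(2,\bc)$. By Lemma \ref{roots}, the $\fs_\be$ commute with one another, and they commute with $x$. Put
\[ \nu_\be=\exp\bigl(\tfrac\pi2\ad(X_\be-X_{-\be})\bigr),\qquad
\si=\Bigl(\prod_{\be\in R}\nu_\be\Bigr)t(x). \]
Each $\nu_\be$ acts on $H$ as $s_\be$, so $\si$ acts on $H$ as $d$.

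In $\mathfrak{sl}(2,\bc)$, the matrices $X_\be-X_{-\be}$ and $\sqrt{-1}\,\be^\vee$ both have eigenvalues $\pm\sqrt{-1}$. So an element of the group generated by $\exp(\ad\fs_\be)$ carries the first to the second. The product $\gamma$ of these elements is our Cayley transform. It fixes $x$, so
\[ \gamma\si\gamma^{-1}=t\Bigl(\tfrac12\sum_{\be\in R}\be^\vee\Bigr)\,t(x)=t(h+x). \]
All roots take integer values on $h+x$, so $\si^2=1$.

It remains to find the sign of $\si$ at a fixed vertex $\al$. Such an $\al$ is orthogonal to each $\be\in R$. If $\al+\be\notin\De$, then $\fs_\be$ commutes with $L_\al$, and $\nu_\be=1$ on $L_\al$. Otherwise $L_\al$ is the zero weight space of a copy of the adjoint $\fs_\be$-module, and $\nu_\be=-1$ on $L_\al$.

If $\al$ is long, then $\al+\be$ is too long to be a root. If $\al$ is short, exactly one $\be\in R$ has $\al+\be\in\De$, as the only two instances show:
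\[
\begin{array}{lll}
B_n: & \al=e_n, & R=\{e_1\};\\
C_{2q}: & \al=e_q-e_{q+1}, & R=\{e_i+e_{2q+1-i}\;;\;1\le i\le q\}.
\end{array}
\]
So $\si$ acts on $L_\al$ by $(-1)^{\al(x)}$ if $\al$ is long, and by $-(-1)^{\al(x)}$ if $\al$ is short.
\end{proof}

\noindent{\it Proof of Theorem \ref{formula}:}
Let $x=\sum_{k\in S}(\om_k-\frac12m_k\om_j)$. It takes the value $1$ on the vertices in $S$, the value $-\frac12\sum_Sm_k$ on both $\al_j$ and $\al_0$, and the value $0$ on all other vertices. These values are $d$-invariant, and they are integers by Proposition \ref{list}. So $x\in P^d$, and Proposition \ref{cayley} applies with the given circling and $h+x=y$. \qed

\section{Invariant Subalgebras}

In this section we verify Table 1. We use Kac's theorem for order two, in the following form.

\begin{theorem}\label{kac}
{\rm \cite[\S8.6]{ka}}
Conjugacy classes of nontrivial involutions $\si$ correspond bijectively to Kac diagrams up to symmetry. These are paintings of $\dy^r$ in which the marks of the black vertices add up to $2/r$, where $r=1$ for inner and $r=2$ for outer $\si$. The white vertices form the Dynkin diagram of $[L^\si,L^\si]$, and the center of $L^\si$ has dimension one less than the number of black vertices. For $r=1$, the involution fixes $H$ pointwise and acts by $1$ at the white vertices and by $-1$ at the black ones.
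\end{theorem}

Since $\al_0(\om_k)=-m_k$, the Kac diagram of $t(\om_k)$ has black vertices $\al_0,\al_k$ if $m_k=1$, and the single black vertex $\al_k$ if $m_k=2$.

\case{Rows (a), (c), (f), (g), (k), (l), (n)}

Here $S=\emptyset$, so (\ref{y}) gives $y=\om_j$. The black vertices are $\al_0$ and $\al_j$.

\case{Rows (e), (h), (j), (m)}

Here $S=\{k\}$ with $m_k=2$, so $y=\om_k$. The black vertex is $\al_k$.

\case{Row (d), and all circlings for the $d$ of rows (c) and (l)}

Here $j=1$ and $y=\om_1+\sum_S(\om_k-\om_1)$, where $\om_k=e_1+\dots+e_k$. So $y\in\bz^n$ and $y_1=1$, and in type $D_n$ also $y_n=0$. Let $p$ be the number of odd coordinates of $y$. Reducing modulo $2$ and permuting the coordinates, we see that $t(y)$ is conjugate to $t(e_1+\dots+e_p)$.

In type $B_n$ this is $t(\om_p)$, with $1\le p\le n$. Row (d) has $S=\{q,n\}$, which gives $p=n-q+1$. So rows (c), (d) and (e) cover every $p$.

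In type $D_n$ we have $1\le p\le n-1$. Since $t(e_1+\dots+e_n)=1$, the values $p=n-1$ and $p=1$ give conjugate involutions. For $p\le n-2$ we get $t(\om_p)$, which is row (l) or (m).

\case{Rows (o), (p)}

Here $h=\om_7$. Let $x=\om_2-\om_7\in P^d$. The reflections $s_2,s_4$ in the adjacent vertices $\al_2,\al_4$ commute with $d$ and fix $h$. So $x$, $s_2x$ and $s_4s_2x$ lie in $P^d$, and their sums with $h$ are all $W$-conjugate to $\om_2$. The values of $(\al_2,\al_4)$ on these three elements are $(1,0)$, $(-1,1)$ and $(0,-1)$. By Proposition \ref{cayley}, all three nonempty circlings represent $t(\om_2)$. The black vertex is $\al_2$.

\case{Row (b)}

Index a basis $v_i$ of $\bc^{n+1}$ by $\bz/(n+1)$, so that the matrix unit $E_{k,k+1}$ spans $L_{\al_k}$ for every vertex. Let $\si(X)=-X^*$, where $X^*$ is the adjoint for the symmetric form $(v_i,v_l)=\delta_{i,-l}$. This involution preserves $H$ and sends $E_{k,k+1}$ to $-E_{-k-1,-k}$, so it induces $k\lr n-k$. No vertex is fixed, so the diagram represents $\si$. Clearly $L^\si=\so(n+1,\bc)$.

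\case{Row (i)}

Let $v_{\pm i}$ be a basis of $\bc^{2n}$ of weights $\pm e_i$, with $(v_i,v_{-i})=1$. Let $g$ be the isometry that interchanges $v_i$ and $v_{-(n+1-i)}$ for $1\le i\le n$. Conjugation by $g$ is an involution $\si$ inducing $e_i\mapsto-e_{n+1-i}$. No vertex is fixed, so the diagram represents $\si$. The two eigenspaces of $g$ are orthogonal and have dimension $n$, so $L^\si=\so(n,\bc)^2$.

In rows (b) and (i) we have $d\notin W$, so $\si$ is outer. In each case, the painting in Table 1 is the only Kac diagram on $\dy^2$ whose white vertices give $L^\si$.

\bigskip

\noindent{\it Proof of Theorem \ref{main}:}
Part (a) was proved in Section 2. For part (b), Proposition \ref{list} lets us assume that $d$ occurs in Table 1. Theorem \ref{formula}, together with rows (b) and (i) above, shows that $(c,d)$ represents an involution. It is unique by Lemma \ref{unique}.

If $d$ fixes at most one vertex, the table lists all its circlings. Otherwise $d$ is that of row (c), (l) or (n), and we have shown that each circling is equivalent to a listed one. The Kac diagrams were found above, and their white vertices give the last column by Theorem \ref{kac}. \qed

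\end{document}
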